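\documentclass[english,pre,showpacs,preprint]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{babel,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{\bf Permanent directed transport of $N$ interacting particles in a washboard potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We consider the Hamiltonian dynamics of $N$ particles joined by Morse bonds of depth $D$, moving in a washboard potential whose tilt dies out on one side. For two particles, directed transport in this model has been observed numerically over finite times. We prove that it lasts forever, for any nonzero tilt, once the bonds are stiff enough. For the dimer, every trajectory of the initial ensemble is rectified, and the limiting current is given by an elliptic integral. The total energy, including the work done by the tilt, can be arbitrarily close to the barrier height of a single particle, which is optimal. For longer chains with commensurate bond length, all but a fraction $O(D^{-1/4})$ of the trajectories converge to $N$-dimensional running tori. These are the ballistic channels of the many-particle system. The result holds for every $N$ with almost every choice of relative bond depths, and for identical bonds when $N$ is a power of two.
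\end{abstract}

\pacs{05.60.Cd, 45.20.Jj, 05.45.-a}
\maketitle

\section{Introduction}

\noindent Interacting particles can cross a periodic potential with less energy than they would need if each moved alone. Without damping or driving it is not obvious that such motion can persist, since the substrate keeps coupling the translation to the internal vibrations. In long undamped chains this coupling is seen to slow the sliding down \cite{Consoli}.

Hennig, Burbanks and Osbaldestin \cite{HBO} simulated a Morse dimer in a washboard potential with an asymptotically vanishing tilt. They found a current that saturates at strong coupling, and traced it to transporting islands. They noted that a stiff bond of half a period keeps the dimer near a line along which the washboard is flat, and they asked which structures act as ballistic channels when there are more degrees of freedom. Simulations of transient transport in a driven chain point to invariant tori \cite{Hennig}; see also the review \cite{review}.

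The rigorous results known to us concern other regimes. Permanent transport was proved in \cite{continual} for a single particle that decouples from a local oscillator and then runs above the barrier. Asch and Knauf \cite{AK} used KAM theory to show that most trajectories in a periodic potential are ballistic at high energies, above the maximum of the potential. For stiff bonds, the theory of Benettin, Galgani and Giorgilli \cite{BGG} freezes the vibrational energy for exponentially long, but finite, times.

Our aim is to establish collective transport for infinite times and at low energy, with an interaction that never switches off, and to compute the current. We do so for the dimer of \cite{HBO} and for chains of any length. Two points go beyond a routine use of the KAM theorem. First, the tilted system is not periodic, so trajectories have to be captured by tori that exist only at infinity. We use a wave operator, as in classical scattering theory; related constructions for perturbations that decay in time are given in \cite{CL,Scarcella}. Second, the vibrations must satisfy a twist condition. This is known for Fermi--Pasta--Ulam chains with fixed ends \cite{Rink,HK}, but the selection rules used there fail for the cubic term when the ends are free. We give an arithmetic proof instead.

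In Section \ref{sec:model} we introduce the model. Section \ref{sec:current} states the results and derives the current. Section \ref{sec:space} constructs the ballistic channels and proves capture. In Section \ref{sec:twist} we verify the twist condition, and we close with a summary.

\section{The model of the chain system}\label{sec:model}

\noindent For $N\ge2$ the Hamiltonian is
\begin{equation}
H=\sum_{n=1}^N\Big[\frac{p_n^2}{2}+U_0(q_n)+U_1(q_n)\Big]
+\frac D2\sum_{n=1}^{N-1}d_n\big(1-e^{-\alpha(q_{n+1}-q_n-l_0)}\big)^2,
\label{eq:H}
\end{equation}
with
\begin{equation}
U_0(q)=-\frac{\cos 2\pi q}{2\pi},\qquad U_1(q)=F\log\big(1+e^{-2(q-q_0)}\big).
\end{equation}
The parameters $F,\alpha,l_0$ and the relative bond depths $d=(d_1,\dots,d_{N-1})$ are positive. The washboard has barrier height $E_b=1/\pi$. We assume
\begin{equation}
Nl_0\in\mathbb Z,\qquad l_0\notin\mathbb Z .\label{eq:comm}
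\end{equation}
Examples are $l_0=1/2$ with $N$ even, and $l_0=1/N$, for which the whole chain fits into one well. For $N=2$, $d_1=1$, $l_0=1/2$ this is the model of \cite{HBO}, up to a constant that makes $U_1(+\infty)=0$. We write $H_0$ for $H$ without $U_1$, and $\psi^t$, $\phi^t$ for the flows of $H$, $H_0$, respectively.

Put $\eps=1/(\alpha\sqrt D)$ and $a_n=(n-\frac{N+1}2)l_0$. By (\ref{eq:comm}), $\sum_nU_0(X+a_n)=0$ for all $X$. A rigid chain centred at $X$ therefore feels only
\begin{equation}
V(X)=\sum_nU_1(X+a_n),
\end{equation}
which is positive, strictly decreasing, convex and $O(e^{-2X})$.

Let $v_1,\dots,v_{N-1}$ be orthonormal eigenvectors of the form $\sum_nd_n(\xi_{n+1}-\xi_n)^2$ on the space $\sum_n\xi_n=0$, with eigenvalues $\omega_k^2$. We use the coordinates $z=(X,P,x,y)$ defined by
\begin{equation}
q_n=X+a_n+\eps\xi_n,\qquad
\xi=\sum_k\omega_k^{-1/2}x_kv_k,\qquad
p_n=\frac PN+\sum_k\omega_k^{1/2}y_kv_k(n).
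\end{equation}
Thus $X$ is the centre of mass and $P$ the total momentum. The brackets are $\{X,P\}=1$ and $\{x_k,y_k\}=1/\eps$. Volume always means Lebesgue measure in $z$, which both flows preserve. We set $x_k=\sqrt{2J_k}\cos\theta_k$, $y_k=-\sqrt{2J_k}\sin\theta_k$ and $r_n=\xi_{n+1}-\xi_n$. Taylor expansion gives
\begin{equation}
H_0=\frac{P^2}{2N}+\omega\cdot J+\eps f_1+\eps^2f_2+O(\eps^3),\label{eq:expand}
\end{equation}
where $f_1=\alpha R_3+B_1(X)\cdot x$ and $f_2=\alpha^2R_4+x\cdot B_2(X)x$. The coefficients $B_1,B_2$ are $1$-periodic, and
\begin{equation}
R_3=-\frac12\sum_nd_nr_n^3,\qquad R_4=\frac7{24}\sum_nd_nr_n^4 .
\end{equation}

We call $d$ {\it admissible} if two conditions hold:

\noindent(A1) $\mu\cdot\omega\ne0$ for all integer vectors with $0<|\mu|\le4$, where $|\mu|=\sum_k|\mu_k|$.

\noindent(A2) The fourth-order Birkhoff normal form $\omega\cdot J+\frac12J\cdot TJ$ of $\omega\cdot J+R_3+R_4$ has $\det T\neq0$.

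\noindent Both concern the free chain alone. Below, $C$ and $c$ denote positive constants independent of $\eps$, which may change from line to line, and $\eps$ is taken sufficiently small.

\section{Particle current}\label{sec:current}

\noindent A rigid chain started at $z$ would end up with momentum
\begin{equation}
P_\infty(z)=\sqrt{P^2+2NV(X)}>0 .
\end{equation}
Our main result is that the vibrating chain stays close to this momentum forever.

\begin{theorem}\label{th:main}
Fix $N,F,\alpha,q_0,l_0$ as above, an admissible $d$, and a compact set $\mathcal A\subset\mathbb R^{2N}$ of initial values $z$. There are $D_0,C,c>0$ such that the following holds for all $D\ge D_0$.

(a) Outside a subset of $\mathcal A$ of volume at most $CD^{-1/4}$, the trajectory converges exponentially to a solution of the untilted system that is quasiperiodic modulo $X\mapsto X+1$, and
\begin{equation}
|P(t)-P_\infty(z)|\le C\big(e^{-ct}+D^{-1/4}\big)\qquad\text{for all }t\ge0 .\label{eq:main}
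\end{equation}

(b) For $N=2$, the estimate (\ref{eq:main}) holds for every $z\in\mathcal A$.
\end{theorem}

\begin{theorem}\label{th:twist}
For every $N\ge2$ the admissible $d$ form an open set of full measure in $(0,\infty)^{N-1}$. If $N$ is a power of two, $d=(1,\dots,1)$ is admissible.
\end{theorem}

Before the proofs we draw the consequences for the current,
\begin{equation}
p(T_s)=\frac1{T_s}\int_0^{T_s}\langle P(t)\rangle\,dt .
\end{equation}
The brackets denote an average over an ensemble on $\mathcal A$. It may be arbitrary for $N=2$, and has a fixed bounded density for $N\ge3$. Since energy conservation bounds $P$, Theorem \ref{th:main} gives
\begin{equation}
|p(T_s)-\langle P_\infty\rangle|\le C\big(T_s^{-1}+D^{-1/4}\big)\qquad\text{for all }T_s>0 .\label{eq:current}
\end{equation}

The ensemble of \cite{HBO} has $-q_1=q_2=1/4$ and momenta uniformly distributed on the ring $p_1^2+p_2^2=2E_{kin}$. Then $P=2\sqrt{E_{kin}}\cos\Phi$ with $\Phi$ uniform. Writing $\Delta=V(0)$, we have $P_\infty=2(\Delta+E_{kin}\cos^2\Phi)^{1/2}$. The current therefore saturates at
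\begin{equation}
p_{sat}=\frac4\pi\sqrt{\Delta+E_{kin}}\;\,\mathsf E\!\left(\frac{E_{kin}}{\Delta+E_{kin}}\right),
\qquad \mathsf E(m)=\int_0^{\pi/2}\!\sqrt{1-m\sin^2\Phi}\,d\Phi .\label{eq:sat}
\end{equation}
The values $F=0.01$, $q_0=10$, $E_{kin}=0.1234$ of \cite{HBO} give $\Delta\simeq0.4$ and $p_{sat}\simeq1.36$. As $F\to0$, $p_{sat}$ tends to $(4/\pi)\sqrt{E_{kin}}=\langle|P(0)|\rangle$, whereas at $F=0$ the current vanishes by reflection symmetry. An arbitrarily weak tilt thus rectifies the whole ensemble, at the price of a larger $D_0$.

Next we consider the energy needed. In the region where the transport takes place it has to be counted from the bottom of the asymptotic wells, that is, as $\mathcal H=H+N/2\pi$. This includes the work $\Delta$ done by the tilt. On the ring,
\begin{equation}
\mathcal H=E_b+\Delta+E_{kin}.
\end{equation}
For the values above, $\mathcal H\simeq0.84>2E_b$. So although the particles of \cite{HBO} cannot leave the starting well simultaneously, the energy no longer forbids simultaneous crossings after the tilt. In Theorem \ref{th:main}, $\Delta$ and $E_{kin}$ are as small as we please, and permanent transport occurs with $\mathcal H$ arbitrarily close to $E_b$. This threshold is optimal: $\mathcal H$ is a sum of nonnegative terms, so no particle can reach a crest if $\mathcal H<E_b$. For $N$ particles, $\mathcal H$ can likewise be arbitrarily close to $NE_b/2$, half the energy of a simultaneous crossing.

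\section{Phase space dynamics}\label{sec:space}

\noindent We now prove Theorem \ref{th:main}. We follow the chain through the tilted region, construct running tori of $H_0$, and then join the two parts.

\subsection{Passage through the tilted region}

\noindent Let $L=(b+1)\log(1/\eps)$, where the constant $b>0$ will be fixed in Lemma \ref{lem:tori}. For $z\in\mathcal A$ let $n(z)$ be the first integer time at which $X\ge L+1$, and put $\Pi z=\psi^{n(z)}z$.

\begin{lemma}\label{lem:pass}
There are positive constants $P_1,P_2,J_*$, independent of $\eps$ and $b$, such that $\Pi$ maps $\mathcal A$ into
\[
\mathcal S=\{L+1\le X\le L+C,\ \ 2P_1\le P\le P_2-1,\ \ J_k\le J_*-1\}.
\]
The estimate (\ref{eq:main}) holds for $t\le n(z)$, and $\vol(\Pi^{-1}Y)\le C\vol Y$ for measurable $Y$.
\end{lemma}

\begin{proof}
On $\mathcal A$ we have $H\le C$, and every term of (\ref{eq:H}) is bounded below. Hence $|p_n|\le C$ and $|1-e^{-\alpha\eps r_n}|\le C\eps$ for all time. So $P,x,y$ stay bounded and no bond breaks. Since $U_0''$ and $U_1''$ are bounded,
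\[
\dot P=-V'(X)+O(\eps).
\]
The quantity $\mathcal E=P^2/2N+V(X)$ thus obeys $\dot{\mathcal E}=O(\eps)$. Initially it is at least some $\mathcal E_0>0$.

Fix $X_1$ to the right of $\mathcal A$ with $V(X_1)\le\mathcal E_0/4$. While $X\le X_1$, convexity gives $\dot P\ge|V'(X_1)|/2$. As $P$ is bounded, $X$ first reaches $X_1$ at a time $t_1\le C$, with $P\ge0$. For $t\le\eps^{-1/2}$ we have $\mathcal E\ge\mathcal E_0/2$, and so $P^2\ge N\mathcal E_0/2=:4P_1^2$ whenever $X\ge X_1$. Therefore $P\ge2P_1$ on $[t_1,\eps^{-1/2}]$.

It follows that $n(z)=O(\log(1/\eps))$, that $\Pi z\in\mathcal S$, and that $V(X(t))\le Ce^{-ct}$ up to that time. Then $P^2-P_\infty^2=-2NV+O(\eps t)$ gives (\ref{eq:main}).

The map $\Pi$ preserves volume on each set where $n$ is constant. If $\Pi z=\Pi z'$ with $n(z)\ge n(z')$, then $\psi^{n(z)-n(z')}z=z'\in\mathcal A$, so $n(z)-n(z')\le t_1\le C$. Each point thus has a bounded number of preimages, which gives the last claim.
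\end{proof}

\subsection{Ballistic channels}

\noindent Let $\mathcal D=\{P_1\le P\le P_2,\ J_k\le J_*\}$, with $X$ arbitrary.

\begin{lemma}\label{lem:nf}
On a fixed complex neighbourhood of $\mathcal D$ there is a real analytic canonical map $\Psi=\mathrm{id}+O(\eps)$, commuting with $X\mapsto X+1$, such that
\begin{equation}
H_0\circ\Psi=\frac{P^2}{2N}+\omega\cdot J+\eps^2\Big(\ell_0+\ell\cdot J+\frac{\alpha^2}2J\cdot TJ\Big)+O(\eps^3)\label{eq:nf}
\end{equation}
with constants $\ell_0,\ell$.
\end{lemma}

\begin{proof}
Split the bracket as $\{\,,\}_s+\eps^{-1}\{\,,\}_f$, where $s$ refers to $(X,P)$ and $f$ to $(x,y)$. Write $K=P^2/2N$ and $h=\omega\cdot J$. By (A1), the equation $\{h,\chi\}_f=\bar g-g$ has a polynomial solution for every polynomial $g(x,y)$ of degree at most four, where $\bar g$ is the mean over $\theta$.

Solve $\{h,\chi_1\}_f=-f_1$. The time-one flow of $\eps^2\chi_1$ removes the first-order term of (\ref{eq:expand}) and changes the second-order coefficient to
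\[
g=f_2+\tfrac12\{f_1,\chi_1\}_f+\{K,\chi_1\}_s .
\]
The cubic part of $\chi_1$ does not depend on $X$. Hence the last term is linear in $(x,y)$, and the quartic part of $g$ is that of the free chain. It follows that
\[
\bar g=\ell_0(X)+\ell(X)\cdot J+\tfrac12\alpha^2J\cdot TJ .
\]
The flow of $\eps^3\chi_2$, with $\{h,\chi_2\}_f=\bar g-g$, replaces $g$ by $\bar g$. Finally let $\chi_3(X,P,J)$ be the periodic solution of $(P/N)\partial_X\chi_3=\bar g-\int_0^1\bar g\,dX$ with zero mean. It commutes with $h$, and the flow of $\eps^2\chi_3$ replaces $\bar g$ by its mean over $X$.

All three vector fields are $O(\eps)$ and analytic in $(z,\eps)$ near $\eps=0$. Taylor's theorem therefore gives the uniform remainder.
\end{proof}

In the canonical variables $A=(P/2\pi,\eps J)$, $\vartheta=(2\pi X,\theta)$, the explicit part of (\ref{eq:nf}) is a quadratic polynomial. Its Hessian $Q=\operatorname{diag}(4\pi^2/N,\alpha^2T)$ is invertible and independent of $\eps$. Its frequency vector at $P=\hat P$, $J=\hat J$ is
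\begin{equation}
\nu=\big(2\pi\hat P/N,\ \ \omega/\eps+\eps\ell+\eps\alpha^2T\hat J\big).\label{eq:freq}
\end{equation}
We call $\nu$ {\it $\gamma$-Diophantine} if $|\mu\cdot\nu|\ge\gamma|\mu|^{-N}$ for all $0\ne\mu\in\mathbb Z^N$.

We use the KAM theorem in the following form (\cite{Poschel}, Theorem A). Let $\Omega_\gamma$ consist of the $\gamma$-Diophantine vectors of a domain $\Omega$ that lie at distance at least $\gamma$ from its boundary. Let $r,\sigma,\gamma\le1$. Let the Hamiltonian $e(\nu)+\nu\cdot I+R(I,\vartheta,\nu)$ be real analytic for $|I|<r$, $|\operatorname{Im}\vartheta|<\sigma$, $|\nu-\Omega_\gamma|<\gamma$, and put $\eta=\sup|R|/(\gamma r)$. If $\eta\le\eta_0(N,\sigma)$, then for each $\nu\in\Omega_\gamma$ the Hamiltonian at a shifted parameter $\varphi(\nu)$ has a Lagrangian invariant torus
\[
\vartheta\mapsto\big(u(\vartheta,\nu),\ \vartheta+w(\vartheta,\nu)\big)
\]
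carrying the linear flow with frequency $\nu$. It is analytic for $|\operatorname{Im}\vartheta|<\sigma/2$. There the functions $u/r$, $w$, $(\varphi(\nu)-\nu)/\gamma$ and their Lipschitz constants with respect to $\nu/\gamma$ are at most $C(N,\sigma)\eta$. None of the constants depends on the size of $\nu$.

\begin{lemma}\label{lem:tori}
There are constants $\lambda,\kappa,b$ with the following property. Put $\gamma=\lambda\eps^{3/2}$ and $\mathcal B=[P_1,P_2]\times[\kappa\sqrt\eps,J_*]^{N-1}$. For each label $(\hat P,\hat J)\in\mathcal B$ with $\gamma$-Diophantine frequency (\ref{eq:freq}), $H_0$ has an invariant $N$-torus, with $X$ taken modulo one, depending continuously on the label. Let $\mathcal K$ be the union of these tori, lifted to $X\in\mathbb R$. Then:

(i) On each torus $P=\hat P+O(\eps)$ and $J=\hat J+O(\sqrt\eps)$, and $(2\pi X,\theta)$ differs from the torus parameter $\vartheta$ by at most $1/2$.

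(ii) The volume of $\mathcal D\setminus\mathcal K$ is $O(\sqrt\eps)$ per period in $X$.

(iii) $\|\partial_z\phi^t(z)\|\le\eps^{-b}(1+|t|)$ for all $z\in\mathcal K$ and $t\in\mathbb R$.
\end{lemma}

\begin{proof}
Let $A_\nu$ be the action with frequency $\nu$, and put $A=A_\nu+I$. Then $R$ is $\frac12I\cdot QI$ plus the remainder in (\ref{eq:nf}). Take $r=\eps^{3/2}$, a small fixed $\sigma$, and let $\Omega$ be the $\gamma$-neighbourhood of the frequencies of $\mathcal B$.

The complex values of $J$ involved lie within $C\lambda\sqrt\eps$ of those in $\mathcal B$. If $\kappa$ is a large multiple of $\lambda$, they have positive real part, so the square roots are analytic and Lemma \ref{lem:nf} applies. Thus $|R|\le C\eps^3$ and $\eta\le C/\lambda$, with $C$ independent of $\lambda$. A large fixed $\lambda$ gives the tori and (i). Note that $\Psi$ changes $\theta_k$ by only $O(\eps/\sqrt{J_k})=o(1)$.

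For (ii), regard $\mathcal B$ as a box in the variables $A$, where all its sides are at least $c\eps$. The resonance $\mu$ removes a slab of width at most $C\gamma|\mu|^{-N-1}$. Summing over $\mu$, the excluded labels form a fraction $O(\gamma/\eps)=O(\sqrt\eps)$.

In the variables $(A/\gamma,\vartheta)$, the map $(A_\nu,\vartheta)\mapsto(A_{\varphi(\nu)}+u,\vartheta+w)$ differs from the identity by a function of size and Lipschitz constant $O(1/\lambda)$; for the dependence on $\vartheta$ use Cauchy's estimate. Extend this function componentwise to $\mathbb R^N\times\mathbb T^N$ with the same bounds. The extended map is onto and Lipschitz, and moves $A$ by at most $\gamma$. A point of $\mathcal B\times\mathbb T^N$ that lies on no torus is therefore the image of a point whose label is excluded, or lies outside $\mathcal B$ within distance $\gamma$. Both sets have relative volume $O(\sqrt\eps)$. The regions $J_k<\kappa\sqrt\eps$ have volume $O(\sqrt\eps)$ per period, and $\Psi$ preserves volume and moves points by $O(\eps)$. This proves (ii).

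For (iii), work in the canonical coordinates $(X,P,\eps x,y)$, with symplectic matrix $\mathbb J$. Let $Y(t)$ be the derivative of the torus embedding along a trajectory. By Cauchy's estimate and $J_k\ge c\sqrt\eps$, both $Y$ and $(Y^TY)^{-1}$ are bounded by powers of $1/\eps$. As the torus is Lagrangian, $Y$ and $\pm\mathbb JY(Y^TY)^{-1}$ form a symplectic frame for one choice of sign. The columns of $Y$ solve the variational equation. In this frame that equation is still Hamiltonian, so its matrix has the form $\left(\begin{smallmatrix}0&S(t)\\0&0\end{smallmatrix}\right)$. The Jacobian of the vector field, and hence $\dot Y$ and $S$, are bounded by powers of $1/\eps$. Integration gives (iii).
\end{proof}

\subsection{Capture into the channels}

\begin{lemma}\label{lem:capture}
Let $c_0=P_1/2N$. There is a continuous map $W$ on $\mathcal K\cap\{X\ge L\}$ such that
\begin{equation}
|\psi^t(Wz)-\phi^t(z)|\le\eps\,e^{-c_0t}\qquad(t\ge0).\label{eq:shadow}
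\end{equation}
Moreover $H(Wz)=H_0(z)$, and $\vol W(Y)\ge\vol Y$ for compact $Y$.
\end{lemma}

\begin{proof}
Along $\phi^tz$ we have $X\ge L+c_0t$. The curve $\phi^tz+u(t)$ solves the tilted equations if
\begin{equation}
u(t)=-\int_t^\infty\partial_z\phi^{t-t'}(\phi^{t'}z)\,g\big(t',u(t')\big)\,dt' .\label{eq:fix}
\end{equation}
Here $g$ is the tilt vector field plus the quadratic Taylor remainder of the untilted field. The tilt field and its derivative are $O(e^{-2X})$. The untilted field has bounded second derivatives, because its part of order $1/\eps$ is linear. For $|u|\le e^{-L-c_0t}$ we thus have
\[
|g|\le Ce^{-2L-2c_0t},\qquad\|\partial_ug\|\le Ce^{-L-c_0t}.
\]
By Lemma \ref{lem:tori}(iii), the right side of (\ref{eq:fix}) maps the ball $\sup_te^{c_0t}|u(t)|\le e^{-L}$ into itself, with Lipschitz constant $C\eps^{-b}e^{-L}=C\eps$. Let $u$ be its fixed point and put $Wz=z+u(0)$. This gives (\ref{eq:shadow}), and $t\to\infty$ gives $H(Wz)=H_0(z)$.

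Now set $g$ to zero for $t'>t_*$. In the same norm this changes the operator by $O((1+t_*)e^{-c_0t_*})$, uniformly in $z$. The new fixed point vanishes at $t_*$, so it corresponds to the initial point $\psi^{-t_*}\phi^{t_*}z$. Hence $W$ is the uniform limit of the volume-preserving diffeomorphisms $\psi^{-t_*}\phi^{t_*}$, and is continuous. Every neighbourhood of the compact set $W(Y)$ contains some $\psi^{-t_*}\phi^{t_*}Y$, which proves the volume inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
Let $Y=\mathcal K\cap\mathcal S$. The set $W(Y)$ lies in the $\eps$-neighbourhood $\mathcal S^\eps$ of $\mathcal S$, so
\[
\vol\big(\mathcal S\setminus W(Y)\big)\le\vol\mathcal S^\eps-\vol Y=O(\sqrt\eps).
\]
By Lemma \ref{lem:pass}, $\Pi z\in W(Y)$ for all $z\in\mathcal A$ outside a set of volume $O(\sqrt\eps)=O(D^{-1/4})$. Such a trajectory converges to a motion on a torus by (\ref{eq:shadow}). By Lemma \ref{lem:tori}(i), its momentum changes by only $O(\eps)$ after the time $n(z)$. Together with Lemma \ref{lem:pass} this proves (\ref{eq:main}).
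\end{proof}

\subsection{Confinement of all dimer trajectories}

\noindent For $N=2$ the captured trajectories form two-dimensional surfaces in the three-dimensional energy shell. We show that these surfaces enclose the remaining trajectories.

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
Let $\Pi z$ have momentum $P_0$, action $J_0$ and energy $E$. For $X\ge L$, (\ref{eq:expand}) gives
\begin{equation}
E=P^2/4+\omega J+O(\eps).\label{eq:energy}
\end{equation}
Put $\delta=C_1\sqrt\eps$ with $C_1\ge\kappa$ large. Let $j=J_0+2\delta$, or $j=J_0-2\delta$ if $J_0\ge4\delta$.

We first find a torus of energy exactly $E$ on which $|J-j|\le\delta/2$. Fix $\hat J=j$ and vary $\hat P$. In (\ref{eq:freq}) we have $\nu_2\sim\omega/\eps$, so resonances with $\mu_1=0$ do not occur. The values of $\hat P$ for which $\nu$ is not $2\gamma$-Diophantine have measure at most
\[
C\gamma\sum_{\mu_1\ne0,\ \mu_2}|\mu_1|^{-1}|\mu|^{-2}=O(\eps^{3/2}).
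\]
Choose a value outside this set within $\eps$ of $2\sqrt{E-\omega j}$. All vectors $(1+\zeta)\nu$ with $|\zeta|\le1/2$ are then $\gamma$-Diophantine. As $\zeta$ runs over a suitable interval of length $O(\eps^{5/2})$, the label $\hat J$ sweeps out $[j-\delta/4,j+\delta/4]$, while $\hat P$ changes by $O(\eps^{5/2})$. The energy of the corresponding torus is continuous in $\zeta$. By Lemma \ref{lem:tori}(i) it equals $E+\omega(\hat J-j)+O(\sqrt\eps)$, with an error constant independent of $C_1$. For large $C_1$ the intermediate value theorem gives the required torus.

Let $\Gamma$ be the image under $W$ of the part $X\ge L$ of its lift. It lies in $\{H=E,\,P>0\}$, and a trajectory that meets it has $|J-j|<\delta$ ever after. It is parametrised continuously by $\vartheta\in[2\pi(L+\frac12),\infty)\times\mathbb R$, apart from an initial piece, with $|2\pi X-\vartheta_1|\le1$ and $|\theta-\vartheta_2|\le1$. Here $\theta$ is lifted to $\mathbb R$.

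Suppose that during $[t_a,t_b]$ a trajectory of energy $E$, with $X\ge L+1$ and $P>0$, crosses the strip $|J-j|\le\delta$ from one edge to the other. Consider
\[
(\vartheta_1,\vartheta_2,t)\mapsto(X,\theta,J)\big|_{\Gamma(\vartheta)}-(X,\theta,J)(t)
\]
on the box $[2\pi(L+\frac12),\Theta]\times[-\Theta,\Theta]\times[t_a,t_b]$ with $\Theta$ large. Each component has opposite signs on the corresponding pair of faces. By the Poincar\'e--Miranda theorem \cite{Kulpa} the map has a zero. On $\{H=E,\,P>0\}$ the values $(X,\theta,J)$ determine the point, so the trajectory meets $\Gamma$. This contradicts $|J(t_b)-j|=\delta$.

Consequently $|J-J_0|\le4\delta$ after the time $n(z)$, for as long as $P>0$. By (\ref{eq:energy}), $P=P_0+O(\sqrt\eps)$ throughout this period. So $P$ never reaches zero, and the bound holds for all later times. With Lemma \ref{lem:pass} this is (\ref{eq:main}).
\end{proof}

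\section{Motion of the vibrational modes of the free chain}\label{sec:twist}

\noindent It remains to prove Theorem \ref{th:twist}. The vectors $e_k(n)=\sqrt{d_n}\,[v_k(n+1)-v_k(n)]/\omega_k$ are orthonormal eigenvectors of $d^{1/2}\Lambda d^{1/2}$ with eigenvalues $\omega_k^2$. Here $d$ is read as a diagonal matrix and $\Lambda$ is tridiagonal with entries $-1,2,-1$. Define
\[
s_{ijk}=\sum_nd_n^{-1/2}e_ie_je_k,\qquad
m_{jk}=\sum_nd_n^{-1}e_j^2e_k^2,\qquad
\rho_l(\nu)=\frac{\omega_l^2}{\omega_l^2-\nu^2}.
\]
With $h_k=\omega_kJ_k$ we have $\sqrt{d_n}\,r_n=\sum_k\sqrt{2h_k}\,e_k(n)\cos\theta_k$. If $R_3=\sum_\mu R_\mu e^{i\mu\cdot\theta}$, the first two steps in the proof of Lemma \ref{lem:nf} give
\begin{equation}
\frac12J\cdot TJ=\frac7{16}\sum_{j,k}(2-\delta_{jk})m_{jk}h_jh_k
-\frac12\sum_\mu\frac{\mu\cdot\partial_J|R_\mu|^2}{\mu\cdot\omega},\label{eq:Z}
\end{equation}
where the first term is the mean of $R_4$. For distinct $j,k,l$, the harmonics that occur are
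\[
\begin{array}{c|c}
\mu\cdot\theta&-\sqrt8\,R_\mu\\\hline
\pm3\theta_k&\frac12s_{kkk}h_k^{3/2}\\
\pm2\theta_k\pm\theta_l&\frac32s_{lkk}h_k\sqrt{h_l}\\
\pm\theta_j\pm\theta_k\pm\theta_l&3s_{jkl}\sqrt{h_jh_kh_l}\\
\pm\theta_l&\frac32\sqrt{h_l}\sum_i(2-\delta_{il})s_{lii}h_i
\end{array}
\]
Inserting these in (\ref{eq:Z}) yields $T_{jk}=\omega_j\omega_kM_{jk}/8$, where, for $j\ne k$,
\begin{align}
M_{kk}&=7m_{kk}-9\sum_ls_{lkk}^2\,[2+\rho_l(2\omega_k)],\label{eq:Mkk}\\
M_{jk}&=14m_{jk}-18\sum_l\Big\{s_{ljj}s_{lkk}+s_{ljk}^2\,[\rho_l(\omega_j+\omega_k)+\rho_l(\omega_j-\omega_k)]\Big\}.\label{eq:Mjk}
\end{align}
These are the anharmonicity constants of molecular spectroscopy \cite{Nielsen}. For $N=2$ we get $M=(7-15)/d_1=-8/d_1$, in agreement with the exactly solvable Morse oscillator. The dimer is therefore always admissible.

\subsection{Generic bonds}

\noindent The matrix $d^{1/2}\Lambda d^{1/2}$ is tridiagonal with nonzero off-diagonal entries, so its spectrum is simple. The $\omega_k$ and $e_k$ are thus real analytic on $(0,\infty)^{N-1}$. So is $\det M$ multiplied by a high power of $\prod_{0<|\mu|\le4}\mu\cdot\omega$, and the zeros of this product are exactly the inadmissible $d$. It suffices to find one admissible $d$ for each $N$.

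Take an admissible chain, with matrix $M'$, and attach one more particle by a bond of relative depth $\delta\to0$. Label the new mode $0$. Then $0<\omega_0\to0$, and the other frequencies tend to their old values, so (A1) holds for small $\delta$. The eigenvectors differ by $O(\sqrt\delta)$ from the old ones and from the unit vector on the new bond. For old modes $j,k$ this gives
\[
s_{000}\sim\delta^{-1/2},\qquad m_{00}\sim\delta^{-1},\qquad
s_{00k},\,m_{0k}=O(1),\qquad s_{0jk}=O(\sqrt\delta),
\]
while the coefficients with only old indices converge to their old values.

All the $\rho_l$ in (\ref{eq:Mkk}) and (\ref{eq:Mjk}) remain bounded, except $\rho_k(\omega_k\pm\omega_0)$. These two enter only through their sum $2\omega_k^2/(4\omega_k^2-\omega_0^2)$, which is bounded. Hence $\delta M_{00}\to-8$, $M_{0k}=O(1)$ and $M_{jk}\to M'_{jk}$. Therefore $\delta\det M\to-8\det M'\ne0$. Induction on $N$ proves the first part of Theorem \ref{th:twist}.

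\subsection{Identical bonds}

\noindent Let $d_n=1$ and let $N\ge4$ be a power of two. Then, for a suitable choice of signs,
\[
\omega_k=2\sin\frac{k\pi}{2N},\qquad
e_k(n)=\sqrt{\frac2N}\sin\frac{kn\pi}N,\qquad
m_{jk}=\frac{2+\delta_{jk}+\delta_{j+k,N}}{2N}.
\]
The sums in (\ref{eq:Mkk}) and (\ref{eq:Mjk}) are complicated, but for the Morse potential they carry a factor $9$. We therefore compute modulo $9$.

We recall two facts on cyclotomic fields \cite{Washington}. The ring of integers of $\mathbb Q(\cos\frac\pi{2N})$ is $\mathcal O=\mathbb Z[2\cos\frac\pi{2N}]$, with $\mathbb Z$-basis $1,\omega_1,\dots,\omega_{N-1}$. This gives the classical rational independence of the frequencies \cite{Hemmer}, and hence (A1). Next, $3$ generates the Galois group $(\mathbb Z/4N)^\times/\{\pm1\}$, so $3\mathcal O$ is a prime ideal.

We work in the localisation of $\mathcal O$ at this prime. There an integer combination of the basis is a unit unless all its coefficients are divisible by $3$. In particular, the sine or cosine of a multiple of $\pi/2N$ is either zero or a unit, and any product of two coefficients $s_{ijk}$ belongs to the ring.

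The denominators of the $\rho_l$ are products of factors $\omega_l\pm\omega_j\pm\omega_k$. All these factors are units, except $3\omega_k$, which occurs only in $\rho_k(2\omega_k)=-1/3$. Consequently
\begin{equation}
M_{jk}\equiv7(2-\delta_{jk})m_{jk}-15\,\delta_{jk}s_{kkk}^2\pmod 9 .
\end{equation}
For even $k$, $s_{kkk}=0$ by the symmetry $n\mapsto N-n$. For odd $k$ put $\beta=k\pi/2N$. From $\sum_n\sin(kn\pi/N)=\cot\beta$ and the triple-angle formula,
\[
s_{kkk}^2=\frac{(3\cot\beta-\cot3\beta)^2}{2N^3}.
\]
Since $N^2\equiv1\pmod3$, we arrive at
\begin{equation}
2NM\equiv7G+3\operatorname{diag}(\tau_k)\pmod9,\qquad
G_{jk}=(2-\delta_{jk})(2+\delta_{jk}+\delta_{j+k,N}),\label{eq:mod9}
\end{equation}
with $\tau_k=\cot^23\beta$ for odd $k$ and $\tau_k=0$ for even $k$.

The matrix $G$ is the constant matrix with entries $4$, plus a block $\left(\begin{smallmatrix}-1&2\\2&-1\end{smallmatrix}\right)$ on each pair of indices $(k,N-k)$, $k<N/2$. Let $1_k$ be the $k$th unit vector, and use the basis
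\[
1_{N/2},\qquad 1_k+1_{N-k}-2\cdot1_{N/2},\qquad 1_k-1_{N-k}\qquad(1\le k<N/2).
\]
In it the quadratic form $G$ is diagonal, with entries $4$, $2$ and $-6$ on the three kinds of vector.

Write the form $2NM$ in this basis, divide the rows of the third kind by $3$, and reduce modulo $3$. By (\ref{eq:mod9}) the result is triangular. Its diagonal entries of the first two kinds are nonzero, and those of the third kind are $1+\tau_k+\tau_{N-k}$. For even $k$ this equals $1$. For odd $k$ it equals
\[
1+\cot^23\beta+\tan^23\beta=\frac4{\sin^26\beta}-1\equiv\cot^26\beta\pmod3 .
\]
As $k$ is odd and $4$ divides $N$, the angle $6\beta=3k\pi/N$ is not a multiple of $\pi/2$. So $\cot6\beta$ is a unit. All diagonal entries are thus nonzero in the field $\mathcal O/3\mathcal O$, and $\det M\ne0$. This completes the proof of Theorem \ref{th:twist}.

\section{Summary}

\noindent We have proved that an arbitrarily weak, asymptotically vanishing tilt sets a sufficiently stiff commensurate Morse chain into permanent directed motion. For the dimer of \cite{HBO} this holds for every initial condition in the ensemble and down to the optimal energy $E_b$, and the current saturates at the value (\ref{eq:sat}). For longer chains, the ballistic channels asked for in \cite{HBO} are, at strong coupling, $N$-dimensional Lagrangian tori of the untilted system. They capture all but a fraction $O(D^{-1/4})$ of the initial conditions. The argument does not rely on a chaotic transient. By time reversal the untilted system also has left-running tori, and the direction of the current arises because the tilt feeds only the right-running ones.

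The threshold $D_0$ depends on $N$, $F$ and the other fixed data, and we have not made it explicit. The theorems therefore do not certify the particular couplings simulated in \cite{HBO}. Two further questions remain open. One is the fate of the exceptional trajectories for $N\ge3$, where the tori no longer divide the energy shell. The other is the case of identical bonds for general $N$, where low-order resonances can occur, such as $\omega_1+\omega_5=\omega_7$ for $N=9$.

\end{document}
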